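\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dg}{\operatorname{diag}}
\newcommand{\om}{\omega}
\newcommand{\ph}{\varphi}
\newcommand{\io}{\iota}
\newcommand{\nt}[1]{\multicolumn{3}{c|}{#1}}
\begin{document}

\begin{center}
{\LARGE\bf Mixing Patterns of Leptons and Quarks\\[4pt]
from All Finite Family Symmetries}\\[14pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The mixing matrices, rows, and columns which residual symmetries of a finite
group can impose on 3 families are classified, for groups of any order and for
Dirac as well as Majorana fermions. No row or column of the quark mixing matrix
can be fixed in this way. If $0.284\le\sin^2\theta_{12}\le0.316$, as JUNO
presently favors, no column of the lepton mixing matrix can be fixed either,
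and exactly 4 rows remain.
\end{abstract}

\section{Introduction}

Let $H_l$ and $H_\nu$ be the Hermitian squares of the charged-lepton and
neutrino mass matrices, acting on the family index of the 3 left-handed
doublets. Each has 3 different eigenvalues. Their unit eigenvectors $l_\alpha$
and $\nu_i$ define the mixing pattern
\begin{equation}
W_{\alpha i}=|(U_{MNS})_{\alpha i}|^2=|\langle l_\alpha,\nu_i\rangle|^2,
\end{equation}
and likewise for $V_{CKM}$. A finite family symmetry can make $W$ a matrix of
pure numbers, independent of the masses. The most predictive of the $S_3$,
$D_4$, and $A_4$ models reviewed by Ma \cite{ma} gives the tribimaximal
pattern \cite{hps}
\begin{equation}
W=\begin{pmatrix}2/3&1/3&0\\1/6&1/3&1/2\\1/6&1/3&1/2\end{pmatrix}.
\label{tbm}
\end{equation}
This is now excluded. With $s_{ij}=\sin\theta_{ij}$ and
$c_{ij}=\cos\theta_{ij}$, we assume for leptons only that
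\begin{equation}
0.020\le s_{13}^2\le0.025,\qquad 0.40\le s_{23}^2\le0.60,
\label{data}
\end{equation}
which contains the $3\sigma$ ranges of NuFIT 6.1 \cite{nufit}. The phase
$\delta$ is left free. JUNO \cite{juno} finds $s_{12}^2=0.3036\pm0.0064$, with
central value inside the interval
\begin{equation}
0.284\le s_{12}^2\le0.316.
\label{gap}
\end{equation}

Can some other finite group do for these numbers what $A_4$ did for
Eq.~(\ref{tbm})? The standard form of this question assumes that each mass
matrix preserves a subgroup \cite{lam07}. Fonseca and Grimus \cite{fg} answered
it when all of $W$ is fixed and the neutrino subgroup is the $Z_2\times Z_2$ of
a Majorana mass matrix. They found 17 sporadic patterns and one infinite series.
The other cases have been studied for particular classes of groups
\cite{tfh,hmv,jp,yd} and by computer searches. These reach order 2000 for Dirac
neutrinos and quarks \cite{yd} and for models with $CP$ symmetry \cite{yd2}, and
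order 1535 for a massless neutrino \cite{kl}. The fixed columns recently
compared with JUNO \cite{dgkp} also come from searches of bounded order
\cite{lam12,jp}.

Here all finite subgroups of $U(3)$ and all residual subgroups are treated,
without a computer. The results are as follows.

(I) Up to permutations and transposition, a completely fixed $W$ is block
diagonal, or belongs to one of 2 infinite series, or is one of 59 sporadic
patterns. If only one row or column is fixed and it has no zero, then it belongs
to one infinite series or is one of 18 triples.

(II) No row or column of $V_{CKM}$ can be fixed. No completely fixed lepton
pattern satisfies Eq.~(\ref{data}) with $0.12<s_{12}^2<0.34$.

(III) If Eqs.~(\ref{data}) and (\ref{gap}) hold, no column of $U_{MNS}$ can be
fixed, nor can the $e$ row. The $\mu$ or $\tau$ row can be fixed to exactly 4
triples. None of them allows 3 massive Majorana neutrinos.

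(IV) If Eqs.~(\ref{data}) and (\ref{gap}) hold, the 6 vectors $l_\alpha,\nu_i$
cannot even be nondegenerate eigenvectors of 6 separately chosen elements of a
finite group.

The last statement applies to models where different vacuum alignments supply
different mass eigenvectors \cite{ck}, provided each alignment is singled out by
a group element. The mass matrices need not have any residual symmetry.

Many of the individual patterns appear in the papers cited above. What is added
here is the complete list with its proof, and the conclusions (II) to (IV),
which hold for every finite group.

\section{Finite groups acting on three families}

Let $G\subset U(3)$ be finite. Call a one-dimensional eigenspace of an element
of $G$ an {\it axis}. Call it a {\it root} if the other two eigenvalues of that
element are equal. Call 3 orthogonal lines a {\it frame} if they are the only
common eigenlines of an Abelian subgroup.

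A symmetry of a Dirac or Majorana mass matrix commutes with its Hermitian
square, so it is diagonal in the mass basis. A residual subgroup which is not
made of multiples of 1 therefore determines either a root or a frame. Two frames
fix all of $W$. A frame and a root fix one row or column. Two roots fix only one
entry, and this case will not concern us.

A frame is usually the eigenbasis of one element with 3 different eigenvalues.
If the Abelian subgroup has no such element, it contains $\dg(\lambda,1,1)$ and
$\dg(1,\mu,1)$ with $\lambda,\mu\neq1$, up to ordering and overall phases. Both
$\dg(\lambda,\mu^{\pm1},1)$ must be degenerate, so $\lambda=\mu=-1$. The frame
then consists of the roots $v_i$ of 3 involutions
\begin{equation}
S_i=2v_iv_i^\dagger-1,\qquad S_1+S_2+S_3=-1.
\label{klein}
\end{equation}
We call this a $V$ frame.

Overall phases do not affect axes, roots, or frames, so only the image of $G$ in
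$PU(3)$ matters. Thus no classification of the finite subgroups of $U(3)$ is
needed, and Blichfeldt's theorem \cite{mbd} suffices. It states that a finite
subgroup of $PU(3)$ is reducible, or monomial in a suitable basis, or conjugate
to one of 6 primitive groups:
\begin{equation}
\Sigma(36)\subset\Sigma(72)\subset\Sigma(216),\qquad \Sigma(168),\qquad
\Sigma(60)\subset\Sigma(360).
\end{equation}
Enlarging a group keeps its axes, roots, and frames. Of the primitive groups we
thus need only $\Sigma(216)$, $\Sigma(168)$, and $\Sigma(360)$.

\section{Representations of $\Sigma(168)$ and $\Sigma(360)$}

These 2 groups are $PSL(2,7)$ and $PSL(2,9)\simeq A_6$. Each element has a trace
as a $3\times3$ matrix of determinant 1. It also has a trace $\tau$, defined up
to sign, as a $2\times2$ matrix over the finite field $\mathbb F_q$. Write
$\mathbb F_9=\mathbb F_3(\io)$ with $\io^2=-1$, and let
\begin{equation}
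\om=e^{2\pi i/3},\qquad \kappa=\frac{-1+i\sqrt7}{2},\qquad
\ph=\frac{1+\sqrt5}{2},\qquad \ph'=\frac{1-\sqrt5}{2}.
\end{equation}
The character tables \cite{atlas} then take the form of Table~\ref{char}. For
$\Sigma(168)$, the matrices with these traces form a group. For $\Sigma(360)$
they close only up to powers of $\om$, so the trace of a product may carry a
factor $\om^k$.

\begin{table}[htb]
\caption{Traces in $\Sigma(168)$ and $\Sigma(360)$.}\label{char}
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
order&1&2&3&4&5&5&7\\ \hline
trace&3&$-1$&0&1&$\ph$&$\ph'$&$\kappa,\kappa^*$\\
$\pm\tau$ in $\mathbb F_7$&2&0&1&3&&&2\\
$\pm\tau$ in $\mathbb F_9$&1&0&1&$\io$&$1+\io$&$1-\io$&\\ \hline
\end{tabular}
\end{center}
\end{table}

Apart from the identity, only involutions have degenerate eigenvalues. A frame
is therefore of type $V$, or of type 3, 4, 5, or 7 according to the order of its
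generator. For type 5 we choose a generator of trace $\ph$.

Traces determine mixing, an idea used in Refs.~\cite{hs,fg}. An element $g$ of
order 3, 4, or 5 has eigenvalues $1,e^{\pm i\alpha}$ and trace
$t=1+2\cos\alpha$. Hence
\begin{equation}
g=\cos\alpha+(1-\cos\alpha)P+i\sin\alpha\,J,
\end{equation}
where $P$ and $(1-P\pm J)/2$ are the projectors on its frame. Let a second such
element $h$ have $\beta,t',P',J'$. Define the real numbers $p=\tr PP'$,
$a=\tr JP'$, $b=\tr PJ'$, and $c=\tr JJ'$. Then
\begin{equation}
W=\frac14\begin{pmatrix}4p&2(1-p+b)&2(1-p-b)\\
2(1-p+a)&1+p-a-b+c&1+p-a+b-c\\
2(1-p-a)&1+p+a-b-c&1+p+a+b+c\end{pmatrix}.
\label{W}
\end{equation}
Expanding $x=\tr gh$ and $y=\tr gh^{-1}$, we find
\begin{equation}
\begin{aligned}
p&=\frac{\frac12\re(x+y)-\cos\alpha-\cos\beta-\cos\alpha\cos\beta}
{(1-\cos\alpha)(1-\cos\beta)},&
c&=\frac{\re(y-x)}{2\sin\alpha\sin\beta},\\
a&=\frac{\im(x+y)}{2\sin\alpha\,(1-\cos\beta)},&
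b&=\frac{\im(x-y)}{2\sin\beta\,(1-\cos\alpha)}.
\end{aligned}
\label{pabc}
\end{equation}
Inverting $h$ exchanges $x$ and $y$, and inverting both $g$ and $h$ conjugates
them. An element of order 3 may also be multiplied by $\om$. These changes only
permute the rows and columns of $W$, and will be used freely.

Similarly, the root of an involution $S$ and the frame of $g$ give the triple
\begin{equation}
\Big(p,\ \frac{1-p+a}2,\ \frac{1-p-a}2\Big),\qquad
p=\frac{1+\re z}{3-t},\quad a=\frac{\im z}{2\sin\alpha},\quad z=\tr gS.
\label{col}
\end{equation}
For a $V$ frame, Eq.~(\ref{klein}) requires
\begin{equation}
z_1+z_2+z_3=-t.
\label{zsum}
\end{equation}

The possible $(x,y)$ are enumerated in the finite field. Choose the signs of
$\tau(g)$ and $\tau(h)$ as printed in Table~\ref{char}, and let $u=\tau(gh)$,
$v=\tau(gh^{-1})$. Since $h+h^{-1}=\tau(h)$ in $SL(2,q)$,
\begin{equation}
u+v=\tau(g)\tau(h).
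\label{uv}
\end{equation}
Up to $u\leftrightarrow v$, this has only 4 solutions for $q=7$ and 5 for $q=9$.

Conversely, Macbeath's theorem \cite{mac} states that
$(\tau(g),\tau(h),\tau(gh))$ takes every value in $\mathbb F_q^3$ as $g,h$ run
over $SL(2,q)$. Each solution of Eq.~(\ref{uv}) is therefore realized by 2
different frames, with 2 possible exceptions. First, $g$ or $h$ may be trivial,
which requires $q=9$, type 3, and $u=v$. Second, $gh^{\pm1}$ may be trivial,
which requires equal types and $u=2$ or $v=2$. No numbered line of the tables
below falls under these exceptions.

\section{Reducible and monomial models}

If $G$ is reducible, it preserves a line. Every axis is that line or is
orthogonal to it, so every orthogonal triple of axes contains it. A fixed row or
column then has a zero. A complete pattern is block diagonal, with entries 1,
$\cos^2(\Theta/2)$, and $\sin^2(\Theta/2)$. Here $\Theta$ is the angle between 2
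rotation axes of a finite subgroup of $PU(2)=SO(3)$.

Irreducible monomial groups include $A_4$, $S_4$, and $\Delta(6n^2)$. Their
patterns are known \cite{jp,yd}, but we need a slightly stronger statement.
Choose the basis $e_0,e_1,e_2$ within one orbit of $G$. Each nonzero matrix entry
is then an eigenvalue of a group element, hence a root of unity. An axis has 1,
2, or 3 nonzero components, whose ratios are roots of unity.

Take any 3 orthogonal axes, and let $n$ of them have 3 nonzero components. By
unitarity, $1-n/3$ is a multiple of $1/2$, so $n=0$ or 3. Orthogonality then
leaves only
\begin{equation}
\{e_0,e_1,e_2\},\qquad
\Big\{e_j,\ \frac{e_k\pm\xi e_l}{\sqrt2}\Big\},\qquad
\Big\{\frac{(1,\xi\om^k,\xi'\om^{2k})}{\sqrt3}\Big\}_{k=0,1,2},
\label{mono}
\end{equation}
where $\xi,\xi'$ are roots of unity. Any two of these are frames of a suitable
$\Delta(6n^2)$.

Pairs taken from the first two kinds give a block-diagonal pattern or the
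bimaximal one,
\begin{equation}
\text{No.~1}:\qquad
W=\begin{pmatrix}1/2&1/2&0\\1/4&1/4&1/2\\1/4&1/4&1/2\end{pmatrix}.
\end{equation}
The third kind with the second gives the {\it trimaximal series}, with rows
\begin{equation}
\tfrac13\big(1+\cos\psi_k,\ 1,\ 1-\cos\psi_k\big),\qquad
\psi_k=\psi+2\pi k/3,\quad \psi\in\pi\mathbb Q.
\label{tri}
\end{equation}
Eq.~(\ref{tbm}) is the case $\psi=0$. Two frames of the third kind give the
{\it cyclic series}
\begin{equation}
W_{jk}=\tfrac19\big|1+\xi\om^{j+k}+\xi'\om^{2(j+k)}\big|^2
=\tfrac13+\tfrac29\re(\om^{j+k}x),
\label{cyc}
\end{equation}
where $x=\xi+\xi'/\xi+1/\xi'$ is any sum of 3 roots of unity with product 1.
The third kind with the first gives $W_{jk}=1/3$, which is the case $x=0$.

A monomial matrix which permutes the basis cyclically has 3 different
eigenvalues. A root therefore has at most 2 nonzero components. The triples
without zeros from a root and a frame are thus $(1/3,1/3,1/3)$, $(1/2,1/4,1/4)$,
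and $(1+\cos\psi_k)/3$ with $k=0,1,2$.

\section{$\Sigma(216)$ models}

This group was surveyed in Refs.~\cite{hmv,kl}. It is generated by
$X:e_j\mapsto e_{j+1}$ and
\begin{equation}
Z=\dg(1,\om,\om^2),\qquad D=\dg(\om,1,1),\qquad
F=\frac1{\sqrt3}\begin{pmatrix}1&1&1\\1&\om&\om^2\\1&\om^2&\om\end{pmatrix}.
\end{equation}
It is isomorphic to the affine group $\mathbb F_3^2\rtimes SL(2,3)$ \cite{ad}.
The translations are $X^mZ^n$, and $D,F$ generate $SL(2,3)$. There is no
$Z_2\times Z_2$ subgroup, hence no $V$ frame.

The 4 directions of translation have 4 frames, which we call {\it basic}. One of
them is $A=\{e_0,e_1,e_2\}$. They are permuted as by $A_4$, so any ordered pair
of them can be moved to $(A,FA)$. An element whose order is not 4 preserves a
direction, and hence a basic frame.

The 54 elements preserving $A$ are the monomial matrices whose nonzero entries
are powers of $\om$. Their frames are the basic ones, together with
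\begin{equation}
B_{mn}=X^mZ^n\Big\{e_0,\ \frac{e_1\pm e_2}{\sqrt2}\Big\},\qquad
N_r^\pm=\Big\{\frac{(\om^r,e^{\pm i\chi},e^{\mp i\chi})}{\sqrt3}
\Big\}_{\chi=40^\circ,160^\circ,280^\circ},
\end{equation}
where $m,n,r$ are taken modulo 3. The elements of order 4 have the 27 frames
$X^mZ^nD^rE$, where
\begin{equation}
E=\{f_0,f_+,f_-\},\qquad f_0=\frac{(0,1,-1)}{\sqrt2},\qquad
f_\pm=\frac{(1\pm\sqrt3,1,1)}{\sqrt{6\pm2\sqrt3}}
\end{equation}
is the eigenbasis of $F$, with eigenvalues $i,1,-1$.

Two frames from the same subgroup of order 54 give a pattern of Section 4. To
reduce the other pairs, note that $F^2$ and complex conjugation act as
\begin{equation}
F^2:\ B_{mn}\to B_{-m,-n},\ \ N_r^\pm\to N_r^\mp;\qquad
*:\ B_{mn}\to B_{m,-n},\ \ N_r^\pm\to N_{-r}^\mp.
\label{flip}
\end{equation}
Both preserve $E$, and both preserve the tribimaximal frame $FB_{00}$. There are
4 cases.

(a) One frame is of type $B$ and the other of type $B$ or $N$, relative to
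different basic frames. Move the former to $FB_{00}$, with the latter relative
to $A$. By Eq.~(\ref{flip}), the latter may be taken to be $B_{00}$, $B_{01}$,
$B_{10}$, $B_{11}$, $N_0^+$, or $N_1^+$. Of these, $B_{00}$ gives a
block-diagonal pattern, and $B_{10}$ gives the transpose of the pattern of
$B_{01}$.

(b) The frames are $N_r^\pm$ and $FN_{r'}^\pm$, with independent signs. Now $X$
shifts only $r$, and $Z$ shifts only $r'$, so we may set $r=r'=0$. The vectors of
$FN_0^\pm$ are real, so Eq.~(\ref{flip}) makes both signs positive.

(c) Exactly one frame comes from an element of order 4. Move it to $E$. The
quaternion subgroup $Q_8\subset SL(2,3)$ preserves $E$ and is transitive on the
4 directions. The other frame may thus be taken to be $A$ or one of the 6 frames
listed in (a). Again $B_{00}$ gives a block-diagonal pattern.

(d) The frames are $E$ and $X^mZ^nD^rE$. If $m=n=0$, they share $f_0$ and $W$ is
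block diagonal. Otherwise we use $Q_8$, which preserves each $D^rE$ and is
transitive on the 8 nontrivial translations, to reach $ZD^rE$. The product of
the 2 operations in Eq.~(\ref{flip}) reverses $r$, so $r=0$ or 1.

The scalar products of these vectors give Table~\ref{t216}. In all the tables of
patterns, the exact entries are defined by the formulas of the text, and their
values are shown in units of $10^{-4}$.

\begin{table}[htb]
\caption{Patterns of $\Sigma(216)$.}\label{t216}
\begin{center}\small
\begin{tabular}{|c|c|c|c|c|}
\hline
No.&frames&row 1&row 2&row 3\\ \hline
2&$B_{01},FB_{00}$&3333, 6667, 0&1667, 833, 7500&5000, 2500, 2500\\
3&$B_{11},FB_{00}$&3333, 1667, 5000&1667, 5833, 2500&5000, 2500, 2500\\
4&$N_0^+,FB_{00}$&7124, 122, 2755&859, 8361, 780&2017, 1517, 6466\\
5&$N_1^+,FB_{00}$&2017, 5229, 2755&7124, 2096, 780&859, 2675, 6466\\
6&$N_0^+,FN_0^+$&3853, 1836, 4310&1836, 7644, 520&4310, 520, 5170\\
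7&$A,E$&0, 7887, 2113&5000, 1057, 3943&5000, 1057, 3943\\
8&$B_{01},E$&0, 7887, 2113&7500, 528, 1972&2500, 1585, 5915\\
9&$B_{10},E$&5000, 1057, 3943&2500, 7358, 142&2500, 1585, 5915\\
10&$B_{11},E$&5000, 1057, 3943&2500, 3028, 4472&2500, 5915, 1585\\
11&$N_0^+,E$&2755, 6404, 841&780, 256, 8964&6466, 3340, 195\\
12&$N_1^+,E$&2755, 1981, 5264&780, 5681, 3539&6466, 2337, 1197\\
13&$ZE,E$&2500, 1585, 5915&1585, 4665, 3750&5915, 3750, 335\\
14&$ZDE,E$&2500, 1585, 5915&1585, 7165, 1250&5915, 1250, 2835\\ \hline
\end{tabular}
\end{center}
\end{table}

The roots are the 9 translates of $f_0$ and the 12 vectors of the basic frames.
The former belong to involutions which preserve every basic frame. They give a
new triple only with frames of type $E$, namely $(1/4,(3\pm\sqrt3)/8)$. The
latter give 3 new triples without zeros:
\begin{equation}
B:\ \Big(\frac13,\frac16,\frac12\Big),\qquad
N:\ \frac{(1+2\cos\chi)^2}{9},\qquad
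E:\ \Big(\frac12,\frac{3-\sqrt3}{12},\frac{3+\sqrt3}{12}\Big).
\label{hess}
\end{equation}

For (IV) we also need the entries of the patterns not shown in the table. The
bimaximal and trimaximal ones are at most $2/3$. The nontrivial $2\times2$ blocks
have larger entry $1/2$, $2/3$, $3/4$, or $(3+\sqrt3)/6$. The cyclic ones come
from vectors of $N_r^\pm$ or of the basic frames other than $A$. The
componentwise ratio of 2 such vectors is again of this form, so the entries are
$0$, $1/3$, $1$, or $(1+2\cos\chi)^2/9$. Together with Table~\ref{t216}, this
shows that {\it no entry for $\Sigma(216)$ lies strictly between $2/3$ and
$0.71$}.

\section{$\Sigma(168)$ models}

This group was studied in Refs.~\cite{tfh,lam12}. For types 3 and 4, all
solutions of Eq.~(\ref{uv}) are listed in Table~\ref{t168}. The values of $x,y$
are read from Table~\ref{char}, and $W$ follows from Eqs.~(\ref{W}) and
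(\ref{pabc}). Two lines need one more relation. The Cayley--Hamilton theorem
gives $h^2=t'h-t'+h^{-1}$, so that
\begin{equation}
w\equiv\tr gh^2=t'(x-t)+y,
\label{w}
\end{equation}
and this must again be a trace in the group. In No.~19 it forces $y=x^*$. For
types $(4,4)$ with $(u,v)=(0,2)$ it excludes $y=\kappa,\kappa^*$, so the frames
coincide.

For a $V$ frame, $z_i\in\{-1,0,1,\kappa,\kappa^*\}$. The integer solutions of
Eq.~(\ref{zsum}) are
\begin{equation}
t=0:\ (0,0,0),\ (-1,0,1);\qquad t=1:\ (1,-1,-1),\ (-1,0,0).
\label{int}
\end{equation}
They give respectively $W_{jk}=1/3$, Eq.~(\ref{tbm}), a block-diagonal pattern,
and No.~1. The other solutions are Nos.~22 and 23. Both occur, because $gS$ can
have order 7 by Macbeath's theorem, and every involution belongs to a
$Z_2\times Z_2$. Pairs of $V$ frames are treated in the next section.

For type 7 we use Klein's matrices \cite{elk}
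\begin{equation}
g=\dg(e^{i\vartheta_j}),\quad \vartheta_j=\frac{2\pi j^2}{7},\qquad
S_{jk}=-\frac2{\sqrt7}\sin\frac{2\pi jk}7,\qquad j,k=1,2,4.
\end{equation}
The normalizer of $\langle g\rangle$ is the monomial group $T_7$ of order 21. Its
elements of order 3 give $W_{jk}=1/3$. Elements of order 3 or 7 commute only with
their own powers, so $T_7$ acts freely by conjugation on the other 147 elements,
with 7 orbits. This action permutes diagonal entries cyclically, and the
$|S_{jj}|$ are all different. Hence the 7 elements $g^nS$ represent the 7 orbits.
Their orders are 2, 7, 4, 3 for $n=0,\pm1,\pm2,\pm3$.

The diagonals of $g^3S$ and $g^2S$ now give the rows
\begin{align}
\text{No.~24}:&\quad \tfrac13\big[1+2S_{jj}\cos(3\vartheta_j+2\pi k/3)\big],
\qquad k=0,1,2,\\
\text{No.~25}:&\quad \big(p_j,\ \tfrac12(1-p_j\pm S_{jj}\sin2\vartheta_j)\big),
\qquad p_j=S_{jj}\cos2\vartheta_j.
\end{align}
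The other 7 frames of type 7 are the columns of the matrices $g^nS$. They give
$W_{jk}=S_{jk}^2$, which is No.~26. Every root gives a cyclic shift of
$(1+S_{jj})/2$. A $V$ frame must use all 3 shifts, which is No.~27.

\begin{table}[htb]
\caption{Patterns of $\Sigma(168)$. ``Shifts'' means the 3 cyclic shifts of a
row.}\label{t168}
\begin{center}\footnotesize
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
No.&types&$u,v$&$x,y$ or $z_i$&row 1&row 2&row 3\\ \hline
&3,3&$0,1$&$-1,0$&\nt{cyclic series: shifts of 1111, 4444, 4444}\\
&&$2,-1$&$\kappa,0$&\nt{cyclic series: shifts of 2222, 1343, 6435}\\
15&&$3,-2$&$1,\kappa$&4444, 232, 5324&5324, 1111, 3565&232, 8657, 1111\\
16&&$-3,-3$&$1,1$&7778, 1111, 1111&1111, 4444, 4444&1111, 4444, 4444\\ \hline
&3,4&$0,3$&$-1,1$&\nt{trimaximal series: entries 3333, 6220, 447}\\
17&&$1,2$&$0,\kappa$&1667, 1962, 6371&7985, 1388, 627&348, 6650, 3002\\
18&&$-3,-1$&$1,0$&6667, 1667, 1667&1667, 2723, 5610&1667, 5610, 2723\\
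19&&$-2,-2$&$\kappa,\kappa^*$&0, 9410, 590&5000, 295, 4705&5000, 295, 4705\\ \hline
&4,4&$0,2$&$-1,3$&\nt{equal frames}\\
&&$1,1$&$0,0$&\nt{No.~1}\\
20&&$3,-1$&$1,0$&\nt{shifts of 5000, 2500, 2500}\\
21&&$-3,-2$&$1,\kappa$&2500, 443, 7057&7057, 1250, 1693&443, 8307, 1250\\ \hline
22&$V$,3&&$1,\kappa,\kappa^*$&6667, 1667, 1667&1667, 7985, 348&1667, 348, 7985\\
23&$V$,4&&$0,\kappa,\kappa^*$&5000, 2500, 2500&2500, 7057, 443&2500, 443, 7057\\ \hline
24&7,3&&&6883, 3039, 78&2847, 5423, 1730&270, 1538, 8192\\
25&7,4&&&1315, 1461, 7223&2045, 5260, 2695&6640, 3279, 81\\
26&7,7&&&\nt{shifts of 3493, 5431, 1076}\\
27&7,$V$&&&\nt{shifts of 2045, 6640, 1315}\\ \hline
\end{tabular}
\end{center}
\end{table}

\section{$\Sigma(360)$ models}

This group was surveyed in Ref.~\cite{hmv}. Its traces are $\om^k$ times
$3,-1,0,1,\ph,\ph'$, and the powers of $\om$ have to be determined. We begin with
roots. The number $\tr g^2S=t(z+1)+z^*$ must be a trace. Inserting each possible
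$z$, we are left with
\begin{equation}
\begin{aligned}
\text{type 3}:&\quad z\in\om^k\{-1,\ 0,\ 1,\ \ph,\ \ph'\},\\
\text{type 4}:&\quad z\in\{-1,\ 0,\ 1,\ \om^{\pm1},\ \ph\om^{\pm1},\
\ph'\om^{\pm1}\},\\
\text{type 5}:&\quad z\in\{-1,\ 0,\ \ph',\ \om^{\pm1},\ \ph\om^{\pm1}\}.
\end{aligned}
\label{z}
\end{equation}

All solutions of Eq.~(\ref{uv}) are listed in Table~\ref{t360}. Each determines
$x$ and $y$ up to powers of $\om$. For types $(3,3)$, both powers are absorbed
into $g$ and $h$. In the other cases, $w$ of Eq.~(\ref{w}) must be a trace. If
$h$ has order 4, then $h^2$ is an involution, and $w$ must moreover appear in
Eq.~(\ref{z}) for the type of $g$.

On every line these conditions leave at most one choice, up to the changes noted
after Eq.~(\ref{pabc}). In No.~44, for example, $x=\om^j$, $y=\ph\om^k$, and
$w=x+y-\ph$. If $k\neq0$, then $\re w<-1$, and if $j=k=0$, then $w=1$. Neither is
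allowed for type 5, so $k=0$ and $j=\pm1$. The surviving $w$ is shown on each
line.

\begin{table}[htbp]
\caption{Patterns of $\Sigma(360)$.}\label{t360}
\begin{center}\footnotesize\setlength{\tabcolsep}{3pt}
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
No.&types&$u,v$&$x,y$ or $z_i$&$w$&row 1&row 2&row 3\\ \hline
&3,3&$0,1$&$-1,0$&&\nt{cyclic series: shifts of 1111, 4444, 4444}\\
&&$-1,-1$&$0,0$&&\nt{cyclic series: all entries 3333}\\
28&&$\io,1-\io$&$1,\ph'$&&4182, 2909, 2909&2909, 849, 6242&2909, 6242, 849\\
29&&$-\io,1+\io$&$1,\ph$&&9151, 424, 424&424, 5818, 3758&424, 3758, 5818\\
30&&$-1-\io,-1+\io$&$\ph,\ph'$&&5556, 2222, 2222&2222, 162, 7616&2222, 7616, 162\\ \hline
&3,4&$0,\io$&$-1,1$&0&\nt{trimaximal series: entries 3333, 6220, 447}\\
&&$-\io,-\io$&$\om,\om^2$&$-1$&\nt{No.~7}\\
31&&$1,-1+\io$&$0,\ph'$&$\ph'$&1273, 4363, 4363&4363, 1926, 3710&4363, 3710, 1926\\
32&&$-1,1+\io$&$0,\ph$&$\ph$&8727, 637, 637&637, 7017, 2346&637, 2346, 7017\\
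33&&$-1-\io,1-\io$&$\ph,\ph'$&1&6667, 1667, 1667&1667, 939, 7394&1667, 7394, 939\\ \hline
&3,5&$-1-\io,-1-\io$&&&\nt{no solution}\\
34&&$0,1+\io$&$-1,\ph$&0&6315, 1843, 1843&1843, 8052, 105&1843, 105, 8052\\
35&&$1,\io$&$0,1$&1&8157, 921, 921&921, 6057, 3022&921, 3022, 6057\\
36&&$-1,-1+\io$&$0,\ph'$&$\ph'$&352, 4824, 4824&4824, 1650, 3526&4824, 3526, 1650\\
37&&$-\io,1-\io$&$1,\ph'$&1&5176, 2412, 2412&2412, 1338, 6250&2412, 6250, 1338\\ \hline
&4,4&$1,1$&$0,0$&$-1$&\nt{No.~1}\\
&&$0,-1$&$-\om,0$&$\om^2$&\nt{No.~13}\\
38&&$\io,-1-\io$&$1,\ph\om$&$\ph\om$&955, 1019, 8026&8026, 477, 1497&1019, 8503, 477\\
39&&$-\io,-1+\io$&$1,\ph'\om$&$\ph'\om$&6545, 3066, 389&389, 3273, 6338&3066, 3662, 3273\\
40&&$1+\io,1-\io$&$\ph,\ph'$&0&5000, 2500, 2500&2500, 955, 6545&2500, 6545, 955\\ \hline
41&5,4&$0,-1+\io$&$-\om,\ph'\om$&$\ph\om^2$&1382, 3112, 5506&626, 5035, 4340&7992, 1853, 154\\
42&&$1,1+\io$&$0,\ph$&0&7236, 1382, 1382&1382, 6436, 2182&1382, 2182, 6436\\
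43&&$-1,\io$&$0,1$&$\ph'$&2764, 3618, 3618&3618, 4505, 1877&3618, 1877, 4505\\
44&&$-\io,-1-\io$&$\om,\ph$&$\om$&3618, 6324, 58&5467, 3483, 1049&915, 192, 8893\\
45&&$1-\io,1-\io$&$\ph'\om,\ph'\om^2$&$-1$&0, 1127, 8873&5000, 4436, 564&5000, 4436, 564\\ \hline
&5,5&$-1,1-\io$&&&\nt{equal frames}\\
46&&$0,-\io$&$-\om,1$&$\ph\om^2$&764, 1323, 7913&1323, 6677, 2000&7913, 2000, 87\\
47&&$\io,\io$&$1,1$&0&6000, 2000, 2000&2000, 4000, 4000&2000, 4000, 4000\\
48&&$1,-1-\io$&$0,\ph$&$-1$&2000, 4000, 4000&4000, 5236, 764&4000, 764, 5236\\
49&&$-1+\io,1+\io$&$\ph'\om,\ph$&$\om^2$&5236, 346, 4418&346, 7654, 2000&4418, 2000, 3582\\ \hline
50&$V$,3&&$-1,\ph,\ph'$&&0, 5000, 5000&8727, 637, 637&1273, 4363, 4363\\
51&&&$1,\om,\om^2$&&\nt{shifts of 6667, 1667, 1667}\\
52&&&$\ph(1,\om,\om^2)$&&\nt{shifts of 8727, 637, 637}\\
53&&&$\ph'(1,\om,\om^2)$&&\nt{shifts of 1273, 4363, 4363}\\ \hline
54&$V$,4&&$0,\om,\om^2$&&5000, 2500, 2500&2500, 5915, 1585&2500, 1585, 5915\\
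55&&&$\om^2,\ph\om,\ph'\om$&&2500, 1585, 5915&955, 8026, 1019&6545, 389, 3066\\ \hline
56&$V$,5&&$-1,0,\ph'$&&0, 5000, 5000&7236, 1382, 1382&2764, 3618, 3618\\
57&&&$\ph',\om,\om^2$&&2764, 3618, 3618&3618, 5467, 915&3618, 915, 5467\\
58&&&$0,\ph\om,\ph\om^2$&&7236, 1382, 1382&1382, 7992, 626&1382, 626, 7992\\ \hline
59&$V,V$&&&&\nt{shifts of 6545, 2500, 955}\\ \hline
\end{tabular}
\end{center}
\end{table}

Next we solve Eq.~(\ref{zsum}). For type 3, the $z_i$ lie on the 3 lines
$\mathbb R\om^k$. Either they lie on one line, or they lie on different lines
with equal real coefficients. This gives Eq.~(\ref{int}), Nos.~50 to 53, and
$-(1,\om,\om^2)$. The last would have as rows the shifts of $(0,1/2,1/2)$, which
is impossible for a unitary matrix. For types 4 and 5, we compare the rational
and $\sqrt5$ terms of the real parts, and then the imaginary parts. This gives
Eq.~(\ref{int}) and Nos.~54 to 58.

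All of these occur. Each of Nos.~55 to 58 contains a class of $gS_i$ found in no
other solution of the same type, so Macbeath's theorem applies. For the others,
take the $Z_2\times Z_2\subset A_6$ which acts on the letters 1 to 4. The
elements $g=(125)$, $(156)$, $(123)(456)$, and $(1256)(34)$ give products $gS_i$
of orders $(2,5,5)$, $(4,4,4)$, $(5,5,5)$, and $(3,4,4)$. Conjugation by $(56)$
exchanges the 2 classes of order 5, so both No.~52 and No.~53 are obtained.

Finally, take 2 $V$ frames, in this group or in $\Sigma(168)$. Then
$W_{jk}=(1+\tr S_jS_k')/4$ with a real trace. Each row and column is therefore a
permutation of
\begin{equation}
(1,0,0),\qquad(0,\tfrac12,\tfrac12),\qquad(\tfrac12,\tfrac14,\tfrac14),\qquad
\tfrac14(\ph^2,1,\ph'^2).
\label{vv}
\end{equation}
If there is a zero, unitarity makes $W$ block diagonal or No.~1. Otherwise the
last triple occurs in 0, 2, or 3 rows, which gives No.~20, 40, or 59. No.~59 is
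realized by the twofold axes of the icosahedron.

This completes the list of patterns in (I). As a check, the sporadic patterns
which admit a $V$ frame can only be Nos.~1, 20, 22, 23, 27, 40, and 50 to 59.
Together with $W_{jk}=1/3$, they number 17, as found by a different method in
Ref.~\cite{fg}.

The triples in (I) come from Section 4, the roots of Section 5,
Eqs.~(\ref{col}) and (\ref{vv}), and No.~27. They are collected in
Table~\ref{trip}, which contains all the columns listed in Ref.~\cite{dgkp} and
the one found in Ref.~\cite{kl}.

\begin{table}[htb]
\caption{All Triples without Zeros from a Root and a Frame. Those of monomial
groups are not repeated.}\label{trip}
\begin{center}\small
\begin{tabular}{|c|c||c|c|}
\hline
triple&group, frame&triple&group, frame\\ \hline
$(1+\cos\psi_k)/3$&monomial&.8727, .0637, .0637&$\Sigma(360)$, 3\\
$1/3,\ 1/3,\ 1/3$&monomial&.4363, .4363, .1273&$\Sigma(360)$, 3\\
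$1/2,\ 1/4,\ 1/4$&monomial&.8026, .1019, .0955&$\Sigma(360)$, 4\\
$1/2,\ 1/3,\ 1/6$&$\Sigma(216)$, $B$&.6545, .3066, .0389&$\Sigma(360)$, 4\\
.7124, .2017, .0859&$\Sigma(216)$, $N$&.7992, .1382, .0626&$\Sigma(360)$, 5\\
.5000, .3943, .1057&$\Sigma(216)$, $E$&.7236, .1382, .1382&$\Sigma(360)$, 5\\
.5915, .2500, .1585&$\Sigma(216)$, $E$; $\Sigma(360)$, 4&.5467, .3618, .0915&$\Sigma(360)$, 5\\
.7985, .1667, .0348&$\Sigma(168)$, 3&.3618, .3618, .2764&$\Sigma(360)$, 5\\
.7057, .2500, .0443&$\Sigma(168)$, 4&.6545, .2500, .0955&$\Sigma(360)$, $V$\\
.6640, .2045, .1315&$\Sigma(168)$, 7&&\\ \hline
\end{tabular}
\end{center}
\end{table}

\section{Phenomenological consequences for any finite group}

{\it Quarks.} Every row and column of $|V_{CKM}|^2$ has no zero and has an entry
above 0.94. The largest entry in Table~\ref{trip} is 0.8727. Among complete
patterns without zeros, only the cyclic series has entries above 0.94. Its rows
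are permutations of one another, whereas $|V_{us}|\simeq0.22$ has no counterpart
in the $t$ row. Hence no row or column of $V_{CKM}$ can be fixed.

{\it Complete lepton patterns.} By Eq.~(\ref{data}), $W_{e3}$ is in
$[0.020,0.025]$ and $W_{\mu3},W_{\tau3}$ are in $[0.39,0.588]$, so $W$ is not
block diagonal. In the cyclic series,
$\{W_{e1},W_{e2}\}=\{W_{\mu3},W_{\tau3}\}$, so $s_{12}^2\ge0.4$. In the
trimaximal series, the line $(1/3,1/3,1/3)$ must be the first or second column,
so $s_{12}^2\ge1/(3c_{13}^2)>0.34$. The only sporadic pattern with an entry in
$[0.020,0.025]$ is No.~15. Its $e$ row would have to contain 0.1111 and 0.8657,
so $s_{12}^2=0.114$ or 0.886. This proves (II). The JUNO value is more than
$5\sigma$ below 0.34.

From now on we also assume Eq.~(\ref{gap}), so that
$32.20^\circ<\theta_{12}<34.21^\circ$. Define
$\tan^2\theta=W_{\mu1}/W_{\mu2}$ and $\tan\epsilon=s_{13}\tan\theta_{23}$. The
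standard parametrization gives
\begin{equation}
\sin\theta=|s_{12}\cos\epsilon+c_{12}\sin\epsilon\,e^{i\delta}|,\qquad
\text{hence}\qquad|\theta-\theta_{12}|\le\epsilon<11^\circ.
\label{delta}
\end{equation}
The same holds for the $\tau$ row with $\theta_{23}\to90^\circ-\theta_{23}$ and
$\delta\to\delta+\pi$. It follows that
\begin{equation}
\begin{gathered}
0.6669\le W_{e1}\le0.7017,\qquad 0.2769\le W_{e2}\le0.3097,\\
W_{\mu1},W_{\tau1}>0.05,\qquad W_{\mu2},W_{\tau2}>0.2.
\end{gathered}
\label{box}
\end{equation}
By (II), a fixed row or column must come from Table~\ref{trip}. The entries of
the series in that table have sum 1 and sum of squares $1/2$. If one of them is
$r$, the others are
\begin{equation}
\tfrac12\big(1-r\pm\sqrt{2r-3r^2}\big).
\label{ser}
\end{equation}
The largest entry is at most $2/3$ and the smallest is at most $1/6$.

{\it Columns.} No triple has an entry strictly between $2/3$ and 0.705. This
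excludes the first column, and also the $e$ row. Only 3 triples have all entries
above 0.2, and none of them has an entry in the range of $W_{e2}$. This excludes
the second column. The third column could come only from the series, with
$r=s_{13}^2$. Eq.~(\ref{ser}) then gives
$|\cos2\theta_{23}|=\sqrt{2r-3r^2}/(1-r)>0.2$, contrary to Eq.~(\ref{data}).

The interval (\ref{gap}) is nearly the largest possible. For $s_{13}^2=0.0225$,
the second column $(0.2764,0.3618,0.3618)$ gives $s_{12}^2=0.283$, and the first
column of Eq.~(\ref{tbm}) gives $s_{12}^2=0.318$.

{\it Rows.} The third entry of the $\mu$ or $\tau$ row is in $[0.39,0.588]$. For
$r$ in this range, the smaller number in Eq.~(\ref{ser}) is below 0.021, so the
series is excluded by Eq.~(\ref{box}). Five other triples have such an entry.
Since $\theta<45.3^\circ$, they allow only 6 orderings, and 2 of these violate
Eq.~(\ref{delta}). The row $(1/4,1/4,1/2)$ has $\theta=45^\circ$ and
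$\epsilon<9.3^\circ$. The row $(0.1057,0.5,0.3943)$ has $\theta<24.69^\circ$ and
$\epsilon<7.43^\circ$.

The remaining 4 rows are allowed, and are shown in Table~\ref{rows}. The first is
the $\mu$ row of Eq.~(\ref{tbm}), which has been studied as an ansatz
\cite{ar,kk}. The third is known from $A_5$ \cite{gpst}.

\begin{table}[htb]
\caption{The 4 Surviving Rows. Predictions are for the $\mu$ row, with
$s_{12}^2=0.3036$ and $s_{13}^2=0.0225$. For the $\tau$ row,
$s_{23}^2\to1-s_{23}^2$ and $\cos\delta\to-\cos\delta$. Here
$R=\sqrt{150-30\sqrt5}$.}\label{rows}
\begin{center}\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$W_{\mu1},\ W_{\mu2},\ W_{\mu3}$&group&charged leptons&neutrinos&$s_{23}^2$&$\cos\delta$\\ \hline
$\frac16,\ \frac13,\ \frac12$&$\Sigma(216)$&$Z_3$&$Z_6$&0.512&$0.15$\\
$\frac{3-\sqrt3}{12},\ \frac{3+\sqrt3}{12},\ \frac12$&$\Sigma(216)$&$Z_3$&$Z_4$&0.512&$-0.73$\\
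$\frac{3-\sqrt5}{6},\ \frac{3+\sqrt5}{12},\ \frac{3+\sqrt5}{12}$&$\Sigma(360)$&$Z_2$&$Z_3$&0.446&$-0.70$\\
$\frac{15-\sqrt5-R}{40},\ \frac{5+\sqrt5}{20},\ \frac{15-\sqrt5+R}{40}$&$\Sigma(360)$&$Z_2$&$Z_5$&0.559&$-0.75$\\ \hline
\end{tabular}
\end{center}
\end{table}

A symmetry of a Majorana mass matrix has eigenvalues on the massive states which
are equal up to sign. With 3 massive states the frame must be of type $V$, and
Table~\ref{trip} shows that none of the 4 rows has such a frame. This proves
(III).

With one massless Majorana neutrino, the generator of the frame must have 2
opposite eigenvalues, which excludes $Z_3$ and $Z_5$. For $Z_6$, the massless
state would be the first vector of a $B$ frame. By Eq.~(\ref{hess}) this is
$\nu_2$, which is not the lightest. Only the second row is left. It is realized
when the charged leptons preserve $\dg(1,\om,1)$ and the neutrinos preserve $F$:
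\begin{equation}
{\cal M}_\nu=m_1f_+f_+^T+m_2f_-f_-^T,\qquad m_3=0.
\end{equation}
It thus requires inverted ordering.

{\it Independent alignments.} To prove (IV), suppose only that all 6 mass
eigenvectors are axes. If $G$ is reducible or monomial, the patterns are those of
Section 4, which was written for arbitrary orthogonal triples of axes. They are
excluded by (II).

If $G$ is primitive, every axis belongs to a frame of $\Sigma(216)$,
$\Sigma(168)$, or $\Sigma(360)$. Each $W_{\alpha i}$ is then an entry of some
pattern of that group. For $\Sigma(216)$, Section 5 shows that no entry is in the
range of $W_{e1}$. For the other 2 groups, all entries are displayed in
Tables~\ref{t168} and \ref{t360} (with Nos.~7 and 13), apart from
$0,1/6,1/4,1/3,1/2,2/3,1$. For $\Sigma(360)$, none is in the range of $W_{e3}$.
For $\Sigma(168)$, the only candidates are $W_{e3}=0.0232$ from No.~15 and
$W_{e1}=0.6883$ from No.~24. They require $W_{e2}=0.2885$, which does not occur.
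This proves (IV).

\section{Concluding remarks}

Searching through larger finite groups cannot produce any mixing pattern, row, or
column beyond those found here. Adding a residual $CP$ symmetry to a model with
a fixed column does not help, because the column stays fixed. The statements
concern exact symmetries and 3 families. Symmetry-breaking terms and radiative
corrections can move a pattern, and these must be computed in each model.

Result (II) already applies to present data. Results (III) and (IV) depend on
Eq.~(\ref{gap}), which is favored but not established, since its upper end is
only $1.9\sigma$ above the JUNO value. More JUNO data should decide this. If the
present central value stands, a finite residual symmetry can fix at most a single
entry of $U_{MNS}$ or one of the rows of Table~\ref{rows}. Each of these rows
predicts $\theta_{23}$ and $\cos\delta$, and can be tested at long-baseline
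experiments. For Majorana neutrinos with normal ordering, none of them is
available.

\begin{thebibliography}{99}
\bibitem{ma} E. Ma, {\it Non-Abelian Discrete Family Symmetries of Leptons and
Quarks}, talk at SI2004, UCRHEP-T379 (2004); Phys. Rev. D {\bf 70}, 031901
(2004).
\bibitem{hps} P. F. Harrison, D. H. Perkins, and W. G. Scott, Phys. Lett. B
{\bf 530}, 167 (2002).
\bibitem{nufit} I. Esteban {\it et al.}, arXiv:2410.05380; NuFIT 6.1 ranges as
quoted in Ref.~\cite{kk}.
\bibitem{juno} JUNO Collaboration, arXiv:2609.37895.
\bibitem{lam07} C. S. Lam, arXiv:0708.3665.
\bibitem{fg} R. M. Fonseca and W. Grimus, arXiv:1405.3678.
\bibitem{tfh} R. de Adelhart Toorop, F. Feruglio, and C. Hagedorn,
arXiv:1112.1340.
\bibitem{hmv} C. Hagedorn, A. Meroni, and L. Vitale, arXiv:1307.5308.
\bibitem{jp} A. S. Joshipura and K. M. Patel, arXiv:1401.6397; arXiv:1610.07903.
\bibitem{yd} C.-Y. Yao and G.-J. Ding, arXiv:1505.03798.
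\bibitem{yd2} C.-Y. Yao and G.-J. Ding, arXiv:1606.05610.
\bibitem{kl} S. F. King and P. O. Ludl, arXiv:1605.01683.
\bibitem{dgkp} D. Dutta, S. Goswami, M. Kashav, and K. M. Patel,
arXiv:2601.18397.
\bibitem{lam12} C. S. Lam, arXiv:1208.5527.
\bibitem{ck} M.-C. Chen and S. F. King, arXiv:0903.0125; S. F. King and C. Luhn,
arXiv:0908.1897.
\bibitem{mbd} G. A. Miller, H. F. Blichfeldt, and L. E. Dickson, {\it Theory and
Applications of Finite Groups} (Wiley, 1916).
\bibitem{atlas} J. H. Conway {\it et al.}, {\it Atlas of Finite Groups} (Oxford,
1985).
\bibitem{hs} D. Hernandez and A. Yu. Smirnov, arXiv:1204.0445; arXiv:1212.2149;
A. Esmaili and A. Yu. Smirnov, arXiv:1510.00344.
\bibitem{mac} A. M. Macbeath, Proc. Sympos. Pure Math. {\bf 12}, 14 (1969),
Theorem 1.
\bibitem{ad} M. Artebani and I. Dolgachev, Enseign. Math. {\bf 55}, 235 (2009).
\bibitem{elk} N. D. Elkies, in {\it The Eightfold Way}, MSRI Publ. {\bf 35}, 51
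(1999).
\bibitem{ar} C. H. Albright and W. Rodejohann, arXiv:0812.0436.
\bibitem{kk} S. K. Kang and R. Kumar, arXiv:2611.41339.
\bibitem{gpst} I. Girardi, S. T. Petcov, A. J. Stuart, and A. V. Titov,
arXiv:1509.02502.
\end{thebibliography}

\end{document}
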